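\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\units}{\mathcal{O}_{K}^{*,+}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}

\begin{document}

\title[Density of divisors and OT-manifolds]{The density of a periodic divisor and the algebraic dimension of OT-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J18, 32M05, 32A60}

\begin{abstract}
We give a short and elementary proof of the theorem of Battisti and Oeljeklaus that an OT-manifold contains no complex hypersurface. Lifted to the universal cover, a hypersurface would meet a family of parallel complex lines with a constant positive density, and a suitable unit would both preserve this density and rescale it. The same invariant yields their theorem on line bundles over domains in Cousin groups, without the convexity assumption.
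\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{Cousin group} is a quotient of $\CC^{m}$ by a discrete subgroup on which all holomorphic functions are constant. The ring of integers of a number field with $s\geqslant 1$ real and $2t\geqslant 2$ non-real embeddings defines such a group. The \emph{OT-manifolds} of K.~Oeljeklaus and M.~Toma \cite{OT} are compact quotients of a domain in it by groups of units.

L.~Battisti and K.~Oeljeklaus \cite{BO} proved that OT-manifolds contain no hypersurfaces. They first extend to convex domains a theorem of C.~Vogt \cite{Vogt} on topologically trivial line bundles, which goes back to P.~Cousin \cite{Cousin}. This step uses Stein theory, normal forms of factors of automorphy and Fourier series. They then treat manifolds of simple type with the help of the second Betti number computed in \cite{OT}. A further argument, involving a subfield and the foliation it defines, gives the general case.

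The case $t=1$ was settled earlier by L.~Ornea and M.~Verbitsky \cite{OV}, by means of an exact semipositive form. With V.~Vuletescu \cite{OVV}, they later excluded all proper subvarieties of positive dimension when every non-trivial unit of the group generates the field. Divisors can also be approached through the Picard group, studied by D.~Angella, M.~Parton and V.~Vuletescu \cite{APV}.

The proof given here treats all OT-manifolds at once, and involves no line bundles, no cohomology and no subfields. To a periodic divisor $D$ with local equation $f$ we attach one number $c(D)$, the mean value of $\partial^{2}\log|f|/\partial w\,\partial\bar w$ for a single coordinate $w$. It counts zeros of $f$, and is positive. A unit which multiplies $w$ by $\lambda$ multiplies $c(D)$ by $|\lambda|^{2}$, so it cannot preserve $D$ if $|\lambda|\neq 1$.

The ingredients have a history. Taking mean values of the second derivatives of $\log|f|$ is the classical way to attach a Hermitian form to a divisor on a compact torus, following Poincar\'e and Weil \cite{Weil}; for these forms on Cousin groups, see \cite{CC}. Densities of almost periodic divisors in tube domains are studied by S.~Favorov, A.~Rashkovskii and L.~Ronkin in \cite{FRR}. On OT-manifolds, forms are averaged in \cite{IO} and positive currents in \cite{OV2}. The observation that a proper analytic set cannot contain a leaf which is dense in a torus fibre comes from \cite{OV}, where the density implied by Lemma~\ref{arith} is obtained from strong approximation; compare also \cite[Lemma~2.4]{OT}. What we add is that one complex line and one unit suffice.\\

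The plan is as follows. In Section~\ref{prelim} we define $c(D)$ and show that it is positive. As a first application we obtain the line bundle theorem of \cite{BO}, for a larger class of domains:\\

\noindent\textbf{Theorem~\ref{bundles}.} \emph{Let $U$ be a domain in a Cousin group $\CC^{m}/\Lambda$, invariant under the maximal compact subgroup; for instance, a domain with convex inverse image in $\CC^{m}$. A topologically trivial holomorphic line bundle $L$ on $U$ is holomorphically trivial if and only if $H^{0}(U,L)\neq 0$.}\\

In Section~\ref{OTsection}, which does not depend on Theorem~\ref{bundles}, we prove the main result:\\

\noindent\textbf{Theorem~\ref{main} (\cite{BO}).} \emph{An OT-manifold contains no complex-analytic hypersurface. In particular, its algebraic dimension is zero.}

\section{Preliminaries}\label{prelim}

\noindent Let $s\geqslant 0$, $t\geqslant 1$ and $m=s+t$, and let $\Lambda$ be a lattice of full rank in the real subspace $V=\R^{s}\times\CC^{t}$ of $\CC^{m}$. We write $z=(z',w)$ with $w=z_{m}$, and denote by $\ell\subset V$ the complex line $\{z'=0\}$. Put $y(z)=(\im z_{1},\dots,\im z_{s})$. Given a domain $B\subset\R^{s}$ (a point if $s=0$), set
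\[
\widetilde U=y^{-1}(B),\qquad U=\widetilde U/\Lambda .
\]
Lebesgue measure and the operators $\partial_{z_{k}}$, $\partial_{\bar z_{k}}$ descend to $U$. Locally integrable functions on $U$ are regarded as distributions by means of this measure.

We call \emph{basic} the functions $\psi=\chi\circ y$ on $U$ with $\chi\in C_{c}^{\infty}(B,\R)$. They have compact support, because $V/\Lambda$ is compact, and they do not depend on $w$. Hence
\begin{equation}\label{parts}
\langle\partial_{w}T,\psi\rangle=0\quad\text{for every distribution $T$ on $U$ and every basic $\psi$.}
\end{equation}

We shall consider the following condition on $\Lambda$:
\begin{equation}\tag{K}\label{K}
\text{no non-zero $\R$-linear form $\theta:V\to\R$ with $\theta(\Lambda)\subset\Z$ vanishes on $\ell$.}
\end{equation}
Kronecker's theorem says that a proper closed subgroup of the torus $V/\Lambda$ lies in the kernel of a non-trivial character $e^{2i\pi\theta}$. Thus \eqref{K} implies that $\ell+\Lambda$ is dense in $V$.

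\subsection{The density of a divisor}
Let $D$ be an effective divisor on $U$. If $f$ is a local equation of $D$, then $\log|f|$ is locally integrable, and another choice of $f$ changes it by a pluriharmonic function. The distributions
\[
T_{k}=\partial_{z_{k}}\partial_{\bar w}\log|f|,\qquad
\mu_{D}=\partial_{w}\partial_{\bar w}\log|f|
\]
are therefore defined on all of $U$, and $\partial_{z_{k}}\mu_{D}=\partial_{w}T_{k}$.

\begin{Lem}\label{constant}
There is a real number $c(D)$ such that
\[
\langle\mu_{D},\psi\rangle=c(D)\int_{U}\psi\qquad\text{for every basic }\psi .
\]
\end{Lem}

\begin{proof}
For $k\leqslant s$ we have $(\partial_{y_{k}}\chi)\circ y=2i\,\partial_{z_{k}}(\chi\circ y)$, so \eqref{parts} gives
\[
\langle\mu_{D},(\partial_{y_{k}}\chi)\circ y\rangle
=-2i\,\langle\partial_{z_{k}}\mu_{D},\chi\circ y\rangle
=-2i\,\langle\partial_{w}T_{k},\chi\circ y\rangle=0 .
\]
The real distribution $\chi\mapsto\langle\mu_{D},\chi\circ y\rangle$ on the domain $B$ thus has zero gradient. It is consequently a constant multiple of $\int_{B}\chi$, hence of $\int_{U}\chi\circ y=\operatorname{vol}(V/\Lambda)\int_{B}\chi$.
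\end{proof}

\begin{Def}
The number $c(D)$ is the \textbf{density} of $D$ along $\ell$.
\end{Def}

\begin{Lem}\label{positive}
If \eqref{K} holds and $D\neq 0$, then $c(D)>0$.
\end{Lem}

\begin{proof}
Let $\widetilde D\subset\widetilde U$ be the inverse image of the support of $D$. It contains no line $p+\ell$. Otherwise, being closed and $\Lambda$-invariant, it would contain $p+V$, hence $p+\R^{m}$, and all Taylor coefficients at $p$ of a local equation would vanish. So $\widetilde D$ meets each line $p+\ell\subset\widetilde U$ in a discrete set.

Let $f$ be an equation of $D$ on a small polydisc, and let $\varphi$ be a test function supported there. In one variable, $\partial_{w}\partial_{\bar w}\log|w-a|=\frac{\pi}{2}\delta_{a}$. By Fubini's theorem,
\[
\langle\mu_{D},\varphi\rangle
=\frac{\pi}{2}\int\Big(\sum_{w\,:\,f(z',w)=0}\varphi(z',w)\Big)\,dz',
\]
where zeros are counted with multiplicity and $dz'$ is Lebesgue measure on $\CC^{m-1}$. Hence $\mu_{D}$ is a positive measure.

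Now let $p=(p',w_{0})$ be a point of $D$. The zero $w_{0}$ of $f(p',\cdot)$ is isolated, so by Rouch\'e's theorem any disc around $w_{0}$ contains a zero of $f(z',\cdot)$ for all $z'$ close enough to $p'$. By the formula above, every neighbourhood of $p$ has positive $\mu_{D}$-measure. For a basic $\psi\geqslant 0$ with $\psi(p)>0$ we get $c(D)\int_{U}\psi=\langle\mu_{D},\psi\rangle>0$.
\end{proof}

\subsection{Vogt's theorem on invariant domains}
This subsection is not needed for OT-manifolds. The maximal compact subgroup of $\CC^{m}/\Lambda$ is $\R\Lambda/\Lambda$. Since $\R\Lambda$ is the convex hull of $\Lambda$, this subgroup preserves every domain whose inverse image in $\CC^{m}$ is convex.

\begin{The}\label{bundles}
Let $U$ be a domain in a Cousin group $\CC^{m}/\Lambda$, invariant under the maximal compact subgroup; for instance, a domain with convex inverse image in $\CC^{m}$. A topologically trivial holomorphic line bundle $L$ on $U$ is holomorphically trivial if and only if $H^{0}(U,L)\neq 0$.
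\end{The}

\begin{proof}
We first choose coordinates in which \eqref{K} holds. The space $V=\R\Lambda$ spans $\CC^{m}$ over $\CC$, since a complex linear form vanishing on $\Lambda$ descends to the Cousin group. A complex basis of $V\cap iV$ and a real basis of a complement of it in $V$ therefore give coordinates in which $V=\R^{s}\times\CC^{t}$. Let $\theta$ be a non-zero real linear form on $V$ with $\theta(\Lambda)\subset\Z$. If it vanished on $\{0\}\times\CC^{t}$, it would be the restriction of a form $\sum_{k\leqslant s}a_{k}z_{k}$, and $\exp(2i\pi\sum a_{k}z_{k})$ would be a non-constant holomorphic function on $\CC^{m}/\Lambda$. So $t\geqslant 1$, and since there are only countably many $\theta$, some vector of $\{0\}\times\CC^{t}$ lies in none of their kernels. Take it as the last basis vector of $\CC^{t}$. Then \eqref{K} holds, and $U$ has the form considered above, with $B=y(U)$.

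Let $\xi\in H^{0}(U,L)$ be non-zero, with divisor $D$. A smooth trivialization of $L$ turns $\xi$ into a smooth function $F$ on $U$. Locally $F=fe^{g}$, where $f$ is an equation of $D$ and $g$ is smooth. Two choices of $g$ differ by a holomorphic function, so $\alpha=\partial_{\bar w}g$ is defined on all of $U$. As $\partial_{w}\partial_{\bar w}$ is a real operator,
\[
\mu_{D}=\partial_{w}\big(\partial_{\bar w}\log|F|\big)-\re(\partial_{w}\alpha).
\]
Now \eqref{parts} gives $c(D)=0$, and Lemma~\ref{positive} gives $D=0$. Thus $\xi$ has no zero and trivializes $L$. The converse is obvious.
\end{proof}

\section{Hypersurfaces on OT-manifolds}\label{OTsection}

\subsection{The construction}
Let $K$ be a number field with real embeddings $\sigma_{1},\dots,\sigma_{s}$ and non-real embeddings $\sigma_{s+1},\bar\sigma_{s+1},\dots,\sigma_{m},\bar\sigma_{m}$, where $m=s+t$ and $s,t\geqslant 1$. Put $\sigma=(\sigma_{1},\dots,\sigma_{m})$. Then $\Lambda=\sigma(\OK)$ is a lattice of full rank in $V=\R^{s}\times\CC^{t}$. With $\HH$ the upper half-plane, the choice $B=(\R_{>0})^{s}$ in Section~\ref{prelim} gives
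\[
U=(\HH^{s}\times\CC^{t})/\Lambda .
\]
Let $\units$ be the group of units which are positive at every real embedding. Each $u\in\units$ induces an automorphism of $U$,
\[
R_{u}(z)=(\sigma_{1}(u)z_{1},\dots,\sigma_{m}(u)z_{m}).
\]
A subgroup $A\subset\units$ of rank $s$ is \textbf{admissible} if the vectors $(\log\sigma_{1}(u),\dots,\log\sigma_{s}(u))$, $u\in A$, form a lattice of full rank in $\R^{s}$. In that case $U\to X=U/A$ is a covering of a compact connected complex manifold \cite{OT}, and $X$ is called an \textbf{OT-manifold}.

\begin{Lem}\label{arith}
The lattice $\Lambda=\sigma(\OK)$ satisfies \eqref{K}, whatever the numbering of $\sigma_{s+1},\dots,\sigma_{m}$.
\end{Lem}

\begin{proof}
If $\theta(\Lambda)\subset\Z$, then $\theta\circ\sigma$ is a $\Q$-linear map from $K$ to $\Q$. The trace form being non-degenerate, there is $b\in K$ with $\theta(\sigma(a))=\Tr_{K/\Q}(ab)$ for all $a\in K$. Since $\sigma(K)$ spans $V$,
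\[
\theta(z)=\sum_{k\leqslant s}\sigma_{k}(b)z_{k}+2\re\sum_{k>s}\sigma_{k}(b)z_{k}\qquad(z\in V).
\]
If $\theta$ vanishes on $\ell$, then $\sigma_{m}(b)=0$, so $b=0$ and $\theta=0$.
\end{proof}

\subsection{Algebraic dimension}
The key statement concerns a single unit and does not require a compact quotient.

\begin{Prop}\label{oneunit}
Let $u\in\units$ satisfy $|\sigma_{j}(u)|\neq 1$ for some $j>s$. Then no non-zero effective divisor on $U$ is invariant under $R_{u}$.
\end{Prop}

\begin{proof}
Renumber the non-real embeddings so that $j=m$. Write $R=R_{u}$ and $\lambda=\sigma_{m}(u)$, and let $J>0$ be the real Jacobian of $R$, which is constant. Let $D$ be an effective divisor on $U$. If $f$ is a local equation of $D$, then $f\circ R$ is one of $R^{*}D$, so the chain rule gives $\mu_{R^{*}D}=|\lambda|^{2}\,\mu_{D}\circ R$. If $\psi$ is basic, so is $\psi\circ R^{-1}$, and Lemma~\ref{constant} yields
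\begin{align*}
\langle\mu_{R^{*}D},\psi\rangle
&=|\lambda|^{2}J^{-1}\langle\mu_{D},\psi\circ R^{-1}\rangle\\
&=|\lambda|^{2}J^{-1}c(D)\int_{U}\psi\circ R^{-1}
=|\lambda|^{2}c(D)\int_{U}\psi .
\end{align*}
That is, $c(R^{*}D)=|\lambda|^{2}c(D)$. If $R^{*}D=D$, this forces $c(D)=0$, and then $D=0$ by Lemmas~\ref{arith} and~\ref{positive}.
\end{proof}

\begin{The}[\cite{BO}]\label{main}
An OT-manifold contains no complex-analytic hypersurface. In particular, its algebraic dimension is zero.
\end{The}

\begin{proof}
Let $X=U/A$. A lattice of full rank in $\R^{s}$ lies in no hyperplane, so some $u\in A$ has $\sigma_{1}(u)\cdots\sigma_{s}(u)\neq 1$. Since $u$ is a unit,
\[
\sigma_{1}(u)\cdots\sigma_{s}(u)\,|\sigma_{s+1}(u)|^{2}\cdots|\sigma_{m}(u)|^{2}=1,
\]
and hence $|\sigma_{j}(u)|\neq 1$ for some $j>s$. A hypersurface of $X$ would pull back to a non-zero effective divisor on $U$ invariant under $R_{u}$, which Proposition~\ref{oneunit} forbids.

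It follows that a meromorphic function on $X$ has no polar divisor. It is therefore holomorphic, and it is constant because $X$ is compact and connected.
\end{proof}

\end{document}
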